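# Stability of the Frobenius twist and uniform bounds for extensions of unstable modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Frobenius twist $\Phi$ of the category $\mathcal U$ of unstable modules over the mod 2 Steenrod algebra is not injective on extension groups. We show that this defect is temporary. For each $s$ there is an $r(s)$ such that $\mathrm{Ext}^s_{\mathcal U}(\Phi^rM,\Phi^rN)\to\mathrm{Ext}^s_{\mathcal U}(\Phi^{r+1}M,\Phi^{r+1}N)$ is bijective for all $r\ge r(s)$ and all unstable modules $M,N$. We also bound the dimension of $\mathrm{Ext}^s_{\mathcal U}$ between simple modules in terms of $s$ alone. Thus each line of the unstable Adams spectral sequence is bounded independently of the sphere and of the stem. Both results come from a 2-adic vanishing theorem.

## 1. Introduction

In positive characteristic, the Frobenius twist is injective on the extension groups of rational $GL_n$-modules [CPS83]. For strict polynomial functors more is true: in each cohomological degree the twist becomes bijective after a number of iterations that does not depend on the functors [FFSS99].

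The category $\mathcal U$ of unstable modules over the mod 2 Steenrod algebra $\mathcal A$ has its own Frobenius twist, the exact functor $\Phi$ that doubles degrees. Two unstable modules therefore give a direct system
$$\cdots\to\mathrm{Ext}^s_{\mathcal U}(\Phi^rM,\Phi^rN)\to\mathrm{Ext}^s_{\mathcal U}(\Phi^{r+1}M,\Phi^{r+1}N)\to\cdots\tag{1.1}$$
Nguyen The Cuong [Cuo15] showed that these maps need not be injective. For $M=N=F(1)$ he proved injectivity in certain degrees and conjectured it in all degrees. With Schwartz [CS14], he proved that a different system stabilizes for finitely generated modules. In that system only $M$ is twisted, and the limit is computed modulo nilpotent modules.

Our first result is the stability theorem for (1.1) itself. It needs no hypothesis on the modules.

**Theorem 7.1.** *For each $s$ there is an integer $r(s)$ such that the maps in (1.1) are bijective for all $r\ge r(s)$ and all unstable modules $M,N$.*

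In particular, a class of degree $s$ that is killed by some iterate of the twist is killed by $\Phi^{r(s)}$.

The central case is that of the simple modules $L(n)=\Sigma^n\mathbb F_2$. The group $\mathrm{Ext}^s_{\mathcal U}(L(n),L(t))$ is the term $E_2^{s,t}(S^n)$ of the unstable Adams spectral sequence [BC70]. Its dimension is also the multiplicity of the Brown–Gitler module $J(n)$ in the $s$-th term of the minimal injective resolution of $L(t)$. The Lambda algebra bounds the total dimension of the $s$-line of $S^n$ by a polynomial of degree $s$ in $n$. The groups are in fact much smaller.

**Theorem 6.3.** *Let $M$ be a finitely generated unstable module and $s\ge0$. There is a constant $C$ such that, for all $a,b\ge0$,*
$$\dim\mathrm{Ext}^s_{\mathcal U}(\Sigma^aM,L(b))\le C,\qquad\sum_{t\ge0}\dim\mathrm{Ext}^s_{\mathcal U}(\Sigma^aM,L(t))\le C(\log(a+2))^s.$$

**Corollary 6.4.** *Let $X$ be a simply connected space with $\dim H^*(X;\mathbb F_2)\le g$. The dimension of $E_2^{s,t}(X)$ is bounded in terms of $s$ and $g$ alone. So is the order of the quotient of $\pi_m(X)$ by the elements of Adams filtration greater than $s$.*

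To prove these theorems we regard degrees as 2-adic integers.

**Theorem 4.1** (for simple modules). *For each $s$, the closure in $\mathbb Z_2^2$ of the set $\{(n,t):\mathrm{Ext}^s_{\mathcal U}(L(n),L(t))\ne0\}$ is contained in the union of the lines*
$$\beta+1=2^j(\alpha+1)+c,\qquad j,c\in\mathbb N=\{0,1,2,\dots\}.$$

The lines with $j\ge1$ reflect instability. For example, the algebraic Whitehead square in $\mathrm{Ext}^2_{\mathcal U}(L(n),L(2n+1))$ is nonzero unless $n+1$ is a power of 2. Such classes are the main difficulty, since they compare the binary digits of $t$ with shifted digits of $n$.

In the stable range the twist is the operation $Sq^0$ on the cohomology of $\mathcal A$. The corresponding special case of Theorem 7.1 implies Hưng's conjecture that $Sq^0$ is eventually an isomorphism [BHK+07, Conjecture 2.1]; see also the questions in [Pal07]. The closest recent work is that of W. Lin [Lin26]. He proves a nilpotence bound for $Sq^0$ in internal degree $2^j$, and the vanishing of $\mathrm{Ext}^{s,2^j+u}_{\mathcal A}(\mathbb F_2,\mathbb F_2)$ for $s\ge u+3$ and $j$ large. His bounds are explicit and his results are stable. He uses the dual of the complex in our appendix, which is classical in functor homology [FLS94].

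Induction on digits is a familiar way to bound extensions for algebraic groups [PS11, PSS13], and the boundedness theorem of Carlisle and Wood [CW92] is an analogue of Theorem 6.3 for the hit problem. Here we combine this induction with the algebraic EHP sequence and a finiteness property of families of suspensions.

We treat only the prime 2, and our constants are not explicit. The conjecture of [Cuo15] is not addressed for $r<r(s)$.

### Plan of the article

Section 2 recalls the left adjoints of $\Sigma$ and $\Phi$. Section 3 uses them to remove binary digits from a pair of degrees, with an error that is controlled uniformly. The vanishing theorem is proved in Section 4 and applied to the twist of simple modules in Section 5. Section 6 establishes the bounds. The last section treats arbitrary modules and ends with a conjecture.

## 2. Unstable modules

We write $\mathrm{Ext}$ for $\mathrm{Ext}_{\mathcal U}$, and $d(M)$ for the lowest degree in which $M$ is nonzero. The left derived functors of a right exact functor $G$ are denoted by $G_q$. The functor $\Phi$ is defined on all graded $\mathcal A$-modules and satisfies $\Phi\Sigma=\Sigma^2\Phi$.

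The following facts can be found in [Sch94]. The free modules $F(n)$ are projective generators of $\mathcal U$. Finitely generated unstable modules are finite-dimensional in each degree, and they are closed under submodules, tensor products and $\Phi$. A finitely generated unstable module contains no nonzero $m$-fold suspension once $m$ is large [Sch94, Lemma 6.1.4].

### 2.1. Loops

The left adjoint $\Omega$ of $\Sigma$ sends $F(n)$ to $F(n-1)$ and $F(0)$ to $0$. One has $\Omega_q=0$ for $q\ge2$, and there is an exact sequence
$$0\to\Sigma\Omega_1M\to\Phi M\xrightarrow{\lambda}M\to\Sigma\Omega M\to0.\tag{2.1}$$
Since $\lambda$ vanishes on a suspension, $\Omega\Sigma M=M$ and $\Omega_1\Sigma M=\Sigma\Phi M$. This gives the algebraic EHP sequence
$$\mathrm{Ext}^{s-2}(\Sigma\Phi M,L(b))\to\mathrm{Ext}^s(M,L(b))\xrightarrow{\Sigma}\mathrm{Ext}^s(\Sigma M,L(b+1))\to\mathrm{Ext}^{s-1}(\Sigma\Phi M,L(b)).\tag{2.2}$$

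### 2.2. The left adjoint of the twist

The functor $\Phi$ identifies $\mathcal U$ with the category of unstable modules concentrated in even degrees. It therefore has a left adjoint $\Psi$, given by $\Phi\Psi M=M/\mathcal AM^{\mathrm{odd}}$. One has $\Psi F(2n)=F(n)$ and $\Psi F(2n+1)=0$.

For $0\le v<2^k$, put $\Theta=\Psi^k\Omega^v$. This functor is left adjoint to $\Sigma^v\Phi^k$. It sends $F(2^km+v)$ to $F(m)$ and the other $F(n)$ to zero. Hence there is a spectral sequence
$$\mathrm{Ext}^p(\Theta_qM,L(b))\Longrightarrow\mathrm{Ext}^{p+q}(M,L(2^kb+v)).\tag{2.3}$$

**Lemma 2.1.** *Let $M$ be an unstable module.*

1. *$\Theta_qM$ is zero in degree $m$ if $2^km+v<d(M)+q$.*
2. *Suppose that $M$ has finitely many homogeneous generators, all killed by $Sq^i$ for $i\ge2^k$. Then $\Theta M$ is a quotient of $\bigoplus_xL((|x|-v)/2^k)$, where $x$ runs through the generators of degree congruent to $v$ modulo $2^k$.*

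*Proof.* The $q$-th term of a minimal projective resolution of $M$ is generated in degrees at least $d(M)+q$. This gives (1).

The module $\Sigma^v\Phi^k\Theta M$ is a quotient of $M$ concentrated in degrees congruent to $v$ modulo $2^k$. The operations $Sq^i$ with $0<i<2^k$ act trivially on it. The images of the generators are thus killed by all positive operations, which gives (2). ∎

The next statement is proved in the appendix.

**Proposition 2.2.** *For every unstable module $M$ there is a first quadrant spectral sequence of unstable modules*
$$E^1_{t,q}=F(t)\otimes(\Omega^t)_qM\Longrightarrow\Phi\Psi_{t+q}M.$$

## 3. Descent along the binary digits

### 3.1. Tame families

Let $\mathcal G$ be the class of $\mathcal A$-modules $\Sigma^nM$, with $n\in\mathbb Z$ and $M$ finitely generated unstable. It is closed under subquotients, $\Sigma^{\pm1}$, $\Phi$ and $F(t)\otimes-$.

For $X,Y\in\mathcal G$, the set $\mathrm{Hom}_{\mathcal A}(X,Y)$ is finite. Moreover,
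$$\mathrm{Hom}_{\mathcal A}(\Sigma^mX,Y)=0\quad\text{for }|m|\text{ large}.\tag{3.1}$$
For $m\ll0$, the generators of $\Sigma^mX$ lie below $d(Y)$. For $m\gg0$, we use the bound on suspensions contained in a finitely generated unstable module.

**Definition.** A family $(M_a)_{a\in\mathbb N}$ of $\mathcal A$-modules is *elementary of level $k$* if there is a finite set of pairs $(j,X)$, with $j\ge k$ and $X\in\mathcal G$, such that each $M_a$ is isomorphic to $\Sigma^{2^ja}X$ for one of these pairs. It is *tame of level $k$ and length $m$* if the $M_a$ have filtrations whose $m$ successive quotients form elementary families of level $k$.

The module $X=0$ is allowed. No compatibility between different values of $a$ is required.

**Lemma 3.1.** *Let $(M_a)$ and $(N_a)$ be tame of level $k$, of lengths $m$ and $n$, and let $f_a:M_a\to N_a$ be arbitrary $\mathcal A$-linear maps. Then $(\ker f_a)$ and $(\operatorname{coker}f_a)$ are tame of level $k$, of lengths $m$ and $n$ respectively.*

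*Proof.* Suppose first that $m=n=1$. It is enough to consider maps $\Sigma^{2^ja}X\to\Sigma^{2^{j'}a}Y$ for fixed pairs $(j,X)$ and $(j',Y)$. If $j=j'$, they are suspensions of finitely many maps $X\to Y$. If $j\ne j'$, they vanish for all but finitely many $a$, by (3.1). The remaining values of $a$ give finitely many kernels and cokernels, each of which can be written $\Sigma^{2^ka}Z$ with $Z\in\mathcal G$.

Next let $m=1$ and $n>1$. Choose $N'_a\subset N_a$ of length $n-1$ with elementary quotient. Let $g_a:M_a\to N_a/N'_a$ and $f'_a:\ker g_a\to N'_a$ be the induced maps. Then $\ker f_a=\ker f'_a$, and
$$0\to\operatorname{coker}f'_a\to\operatorname{coker}f_a\to\operatorname{coker}g_a\to0$$
is exact. We conclude by induction on $n$.

Finally, let $m>1$. Restrict $f_a$ to a map $f'_a$ on a submodule $M'_a$ of length $m-1$ with elementary quotient. Let $h_a:M_a/M'_a\to\operatorname{coker}f'_a$ be the induced map. Then $\operatorname{coker}f_a=\operatorname{coker}h_a$, and $\ker f_a$ is an extension of $\ker h_a$ by $\ker f'_a$. We conclude by induction on $m$. ∎

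Consider a first quadrant spectral sequence depending on $a$. If each term on one page is tame of level $k$, then so is each term of the abutment. Indeed, in a fixed total degree the abutment is obtained by a number of kernels, cokernels and extensions that does not depend on $a$.

**Lemma 3.2.** *Let $(M_a)$ be a tame family of unstable modules of level $k$. Then $((\Omega^t)_qM_a)$ is tame of level $k$. If $k\ge1$, then $(\Psi_qM_a)$ is tame of level $k-1$.*

*Proof.* The family $(\Phi M_a)$ is tame of level $k+1$, hence of level $k$. The assertion for $t=1$ follows from (2.1) and Lemma 3.1. For general $t$, use the spectral sequence of a composite of functors.

Proposition 2.2 now shows that $(\Phi\Psi_qM_a)$ is tame of level $k$. Its filtration quotients $\Sigma^{2^ja}X$ lie in even degrees, and $j\ge1$. So each $X$ that occurs is of the form $\Phi X'$ with $X'\in\mathcal G$. The filtration comes from a filtration of $\Psi_qM_a$, whose quotients are the modules $\Sigma^{2^{j-1}a}X'$. ∎

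### 3.2. The descent estimate

For $X\in\mathcal G$ and $a,b\in\mathbb N$, put
$$e_X^s(a,b)=\dim\mathrm{Ext}^s(\Sigma^aX,L(b))$$
if $\Sigma^aX$ is unstable, and $e^s_X(a,b)=0$ otherwise. We omit the subscript when $X=\mathbb F_2$.

**Proposition 3.3.** *Fix $0\ne X\in\mathcal G$, integers $s,k\ge0$, and $0\le u,v<2^k$. Put $\Theta=\Psi^k\Omega^v$. There is a finite list of pairs $(j,Y)$, with $j\in\mathbb N$ and $0\ne Y\in\mathcal G$, that has the following properties.*

1. *If $j=0$, then $2^kd(Y)+v-u\ge d(X)+1$.*
2. *Whenever $M=\Sigma^{2^ka+u}X$ is unstable, the kernel and the cokernel of the edge map*
$$\mathrm{Ext}^s(\Theta M,L(b))\to\mathrm{Ext}^s(M,L(2^kb+v))$$
*have dimension at most*
$$\rho(a,b)=\sum_{(j,Y)}\ \sum_{p<s}e^p_Y(2^ja,b).$$

*Proof.* Let $M_a=\Sigma^{2^ka+u}X$ when this module is unstable, and $M_a=0$ otherwise. This family is elementary of level $k$. By Lemma 3.2 and the spectral sequences of composite functors, each family $(\Theta_qM_a)$ is tame of level $0$.

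For each $1\le q\le s$ and each step of the filtration, list the pairs $(j,Y)$ with $Y\ne0$ that actually occur. Property (1) follows from Lemma 2.1(1). The kernel and cokernel of the edge map are controlled by the terms of (2.3) with $q\ge1$ and $p+q\in\{s-1,s\}$. This gives (2). ∎

The error term $\rho$ involves only cohomological degrees less than $s$. All the inductions below use this fact.

## 4. A 2-adic vanishing phenomenon

Put
$$\mathcal L=\{(\alpha,\beta)\in\mathbb Z_2^2:\ \beta+1-2^j(\alpha+1)\in\mathbb N\text{ for some }j\in\mathbb N\}.$$
A property holds *near* $(\alpha,\beta)$ if, for some $\nu$, it holds for all $(a,b)\in\mathbb N^2$ congruent to $(\alpha,\beta)$ modulo $2^\nu$.

**Theorem 4.1.** *Let $0\ne X\in\mathcal G$, and suppose that $(\alpha+d(X),\beta)\notin\mathcal L$. Then, for each $s$, the function $e^s_X$ vanishes near $(\alpha,\beta)$.*

We argue by induction on $s$. In the next two lemmas we assume the theorem in all degrees less than $s$, for all $X$. The first lemma allows us to suspend, and the second shows that suspension removes the error term.

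**Lemma 4.2.** *Suppose that $d(X)=0$ and that $\beta+1-2^j(\alpha+1)\notin\mathbb N$ for every $j\ge1$. For each fixed $n\ge0$, the suspension*
$$\mathrm{Ext}^s(\Sigma^aX,L(b))\to\mathrm{Ext}^s(\Sigma^{a+n}X,L(b+n))$$
*is bijective for $(a,b)$ near $(\alpha,\beta)$ with $\Sigma^aX$ unstable.*

*Proof.* By (2.2), it is enough to show that $e^{s-1}_{\Phi X}$ and $e^{s-2}_{\Phi X}$ vanish near $(2(\alpha+m)+1,\beta+m)$ for $0\le m<n$. For $j\ge1$ we have
$$\beta+m+1-2^{j-1}(2(\alpha+m)+2)=\beta+1-2^j(\alpha+1)-(2^j-1)m\notin\mathbb N.$$
These points are therefore outside $\mathcal L$, and the induction hypothesis applies. ∎

**Lemma 4.3.** *In the situation of Proposition 3.3, suppose that*
$$2^k(\beta-\alpha)+v-u-d(X)-1\notin\mathbb N.$$
*Then, for every sufficiently large integer $n$, the function $\rho$ vanishes near $(\alpha+n,\beta+n)$.*

*Proof.* Fix a pair $(j,Y)$ in the list. By the induction hypothesis, it is enough to find $n_0$ such that, for $n\ge n_0$, none of the numbers
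$$z_i=\beta+n+1-2^i\big(2^j(\alpha+n)+d(Y)+1\big),\qquad i\ge0,$$
belongs to $\mathbb N$.

If $i=j=0$, then $z_i=\beta-\alpha-d(Y)$. Our hypothesis and Proposition 3.3(1) show that this is not in $\mathbb N$.

Otherwise put $m=i+j\ge1$. If $z_i\in\mathbb N$, then $m$ belongs to
$$I=\{m\ge1:\beta-2^m\alpha\in\mathbb Z\}.$$
There is a constant $D\ge0$ such that $\beta-2^m\alpha\le D2^m$ for all $m\in I$. This is clear if $I$ has at most one element. If $I$ has two elements, then $\alpha$ and $\beta$ are rational, and it is again clear. For $m\in I$ we obtain
$$z_i\le(D+|d(Y)|+2)2^m-(2^m-1)n.$$
This is negative as soon as $n>2(D+|d(Y)|+2)$, independently of $m$. ∎

*Proof of Theorem 4.1.* After a shift we may assume that $d(X)=0$. Choose finitely many generators of $X$, of degrees in $[0,g]$. Since $\beta-\alpha\notin\mathbb N$, we can choose $k$ so large that:

- $\beta-\alpha$ is congruent to none of $0,\dots,g$ modulo $2^k$;
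- the generators are killed by $Sq^i$ for $i\ge2^k$.

Write $\alpha=2^k\alpha'+u$ and $\beta=2^k\beta'+v$, with $0\le u,v<2^k$. Since $\beta-\alpha-1\notin\mathbb N$, Lemma 4.3 gives an $n$ such that $\rho$ vanishes near $(\alpha'+n,\beta'+n)$.

Let $(a,b)$ be near $(\alpha,\beta)$, with $\Sigma^aX$ unstable. No generator of $\Sigma^{a+2^kn}X$ has degree congruent to $v$ modulo $2^k$, so $\Theta$ vanishes on this module by Lemma 2.1(2). Proposition 3.3 gives $e^s_X(a+2^kn,b+2^kn)=0$. Lemma 4.2 then gives $e^s_X(a,b)=0$. ∎

Lemmas 4.2 and 4.3 now hold for every $s$.

## 5. A stability phenomenon

The twist of simple modules is bijective near the origin of $\mathbb Z_2^2$. For the bounds of Section 6, we need the corresponding statement near other points of the diagonal as well.

**Proposition 5.1.** *Let $\gamma\in\mathbb Z_2\cap\mathbb Q$ satisfy $\gamma>-1$, and let $\varepsilon\in\{0,1\}$ be its parity. For each $s$ there is an integer $\nu$ such that the exact functor $\Sigma^\varepsilon\Phi$ induces an isomorphism*
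$$\mathrm{Ext}^s(L(a),L(b))\xrightarrow{\ \sim\ }\mathrm{Ext}^s(L(2a+\varepsilon),L(2b+\varepsilon))$$
*whenever $2a+\varepsilon\equiv2b+\varepsilon\equiv\gamma\pmod{2^\nu}$.*

*Proof.* Put $\alpha=(\gamma-\varepsilon)/2$, so that $\alpha>-1$. For $j\ge1$, the numbers $(1-2^j)(\alpha+1)$ and $(1-2^j)(\gamma+1)$ are negative rationals. Thus Lemma 4.2 applies to $X=\mathbb F_2$ at both $(\alpha,\alpha)$ and $(\gamma,\gamma)$.

We have $(\Sigma^\varepsilon\Phi)\Sigma^n=\Sigma^{2n}(\Sigma^\varepsilon\Phi)$. It is therefore enough to prove bijectivity for $(a,b)$ near $(\alpha+n,\alpha+n)$, for a single $n$.

Apply Proposition 3.3 with $X=\mathbb F_2$, $k=1$ and $u=v=\varepsilon$. The counit identifies $\Theta L(2a+\varepsilon)$ with $L(a)$, and the edge map is then the map induced by $\Sigma^\varepsilon\Phi$. The hypothesis of Lemma 4.3 at $(\alpha,\alpha)$ reads $-1\notin\mathbb N$. So $\rho$ vanishes near $(\alpha+n,\alpha+n)$ for large $n$. ∎

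## 6. Bounds for the extension groups

For $x\in\mathbb Z_2$, let $x^{[i]}$ be obtained by deleting the lowest $i$ binary digits of $x$. Thus $x=2^ix^{[i]}+w$ with $w$ an integer and $0\le w<2^i$.

### 6.1. The digits of a nonzero bidegree

**Definition.** A *$(C,d)$-description of $(a,b)$ with $m$ breaks* is a sequence of triples of integers $(i_l,j_l,c_l)$, for $0\le l\le m$, such that $0=i_0\le i_1\le\dots\le i_m$ and
$$b\equiv2^{j_l}a+c_l\pmod{2^{i_{l+1}}},\qquad0\le j_l\le C,\qquad|c_l|\le C2^{i_l},$$
and such that $c_l\ge d$ whenever $j_l=0$. We put $i_{m+1}=\infty$, so the last congruence is an equality.

Between two breaks, the digits of $b$ are thus those of $a$ shifted by $j_l$, up to a bounded carry.

**Lemma 6.1.** *Let $a=2^ka'+u$ and $b=2^kb'+v$, with $0\le u,v<2^k$. Suppose that $(2^ja',b')$ has a $(C,d')$-description with $m$ breaks, and put $C'=C+1+2^{j+C}$.*

1. *The pair $(a,b)$ has a $(2^kC',d)$-description with $m$ breaks, provided that $j>0$ or $d\le2^kd'+v-u$.*
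2. *If $j=0$, $u=v$ and $d'\ge0$, then $(a,b)$ has a $(C',0)$-description with $m+1$ breaks.*

*Proof.* Put $\tilde c_l=2^kc_l+v-2^{j+j_l}u$. Then
$$b\equiv2^{j+j_l}a+\tilde c_l\pmod{2^{k+i_{l+1}}},\qquad|\tilde c_l|\le C'2^{k+i_l}.$$
If $j+j_l=0$, we also have $\tilde c_l\ge2^kd'+v-u$. Consider the triples $(k+i_l,j+j_l,\tilde c_l)$. For (1), replace the first index $k$ by $0$. For (2), put $(0,0,0)$ in front. ∎

We now specialize the descent estimate to simple modules. Fix $s$ and a pair $a\ne b$, and let $\kappa$ be the 2-adic valuation of $b-a$. Put
$$f_i=e^s(a^{[i]},b^{[i]}),\qquad\rho_i=\rho(a^{[i+1]},b^{[i+1]}).$$
Here $\rho$ is given by Proposition 3.3 for $X=\mathbb F_2$ and $k=1$, with $u,v$ the $i$-th digits of $a,b$. The module $\Psi\Omega^vL(2n+u)$ is $L(n)$ if $u=v$, and is zero otherwise. Hence
$$|f_i-f_{i+1}|\le\rho_i\quad(i<\kappa),\qquad f_\kappa\le\rho_\kappa.\tag{6.1}$$

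**Proposition 6.2.** *Let $0\ne X\in\mathcal G$ and $s\ge0$. There is a constant $C$ such that every $(a,b)$ with $e_X^s(a,b)\ne0$ has a $(C,d(X))$-description with at most $s$ breaks.*

*Proof.* We use induction on $s$, for all $X$ at once. The induction hypothesis, Proposition 3.3(1) and Lemma 6.1(1) give a constant $C_0$, depending only on $s$, such that
$$\rho_i\ne0\ \Longrightarrow\ (a^{[i]},b^{[i]})\text{ has a }(C_0,1)\text{-description with at most }s-1\text{ breaks}.\tag{6.2}$$
For $s=0$, all the $\rho_i$ vanish.

Take first $X=\mathbb F_2$. If $a=b$, use the single triple $(0,0,0)$. Otherwise $f_0\ne0$ and (6.1) give an $i\le\kappa$ with $\rho_i\ne0$. The lowest $i$ digits of $a$ and $b$ agree. So (6.2) and Lemma 6.1(2) give the required description, with a constant independent of $i$.

For general $X$, choose finitely many generators and fix $k$ so that they are killed by $Sq^i$ for $i\ge2^k$. Write $a=2^ka'+u$ and $b=2^kb'+v$. Proposition 3.3 and Lemma 2.1(2) give
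$$e^s_X(a,b)\le\rho(a',b')+\sum_xe^s(a'+c_x,b'),\qquad c_x=\frac{|x|+u-v}{2^k}.\tag{6.3}$$
The sum is over the generators $x$ for which $a'+c_x\in\mathbb N$.

If $\rho(a',b')\ne0$, use the induction hypothesis, Proposition 3.3(1) and Lemma 6.1(1). Otherwise some $(a'+c_x,b')$ has a description with $d=0$, by the case $X=\mathbb F_2$. Replacing $c_l$ by $c_l+2^{j_l}c_x$ gives a description of $(a',b')$ with $d=c_x$. Since $2^kc_x+v-u=|x|\ge d(X)$, Lemma 6.1(1) applies again. Only finitely many $u$, $v$ and $x$ occur, so the constant is uniform. ∎

### 6.2. The boundedness theorem

**Theorem 6.3.** *Let $M$ be a finitely generated unstable module and $s\ge0$. There is a constant $C$ such that, for every $a\ge0$:*

1. *$e^s_M(a,b)\le C$ for all $b$;*
2. *for $B\ge2$, at most $C(\log B)^s$ integers $b\le B$ satisfy $e^s_M(a,b)\ne0$;*
3. *$\sum_be^s_M(a,b)\le C(\log(a+2))^s$.*

*Proof of (1).* We prove by induction on $s$ that $e^s_X$ is bounded for every $X\in\mathcal G$. The induction hypothesis bounds each error term $\rho$. By (6.3), it is enough to treat $X=\mathbb F_2$.

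By (6.1) and (2.2), there is a constant $R$, depending only on $s$, such that
$$|f_i-f_{i+1}|\le R\quad(i<\kappa),\qquad f_\kappa\le R,\qquad|e^s(x+1,y+1)-e^s(x,y)|\le R$$
for all $x,y\in\mathbb N$. The case $a=b$ is trivial, so let $a\ne b$. If $\rho_i=0$ for all $i<\kappa$, then $f_0=f_\kappa\le R$.

Otherwise, delete the digits below the first $i$ with $\rho_i\ne0$. This does not change $f_0$. By (6.2), we may now assume that $(a,b)$ has a $(C_0,1)$-description with at most $s-1$ breaks.

For each $l$ with $i_l<\kappa$, put $t=\min(\kappa,i_{l+1})$. There are at most $s$ intervals $[i_l,t]$, and they subdivide $[0,\kappa]$. It remains to bound $|f_{i_l}-f_t|$. We have
$$a\equiv b\equiv2^{j_l}a+c_l\pmod{2^t}.$$

*The case $j_l=0$.* Here $2^t$ divides $c_l$, and $1\le c_l\le C_02^{i_l}$. Thus $t-i_l\le\log_2C_0$, and $|f_{i_l}-f_t|\le R\log_2C_0$.

*The case $j=j_l\ge1$.* Here $a\equiv b\equiv\gamma\pmod{2^t}$, where $\gamma=-c_l/(2^j-1)$. Fix an integer $h$ with $2^h>C_0$, and let $i\ge i_l+h$. Then $|c_l|<2^i$. For some $0\le w<2^i$,
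$$(2^j-1)\gamma^{[i]}=\frac{-c_l-(2^j-1)w}{2^i}.$$
This number lies in $\mathbb Z_2\cap\mathbb Z[1/2]=\mathbb Z$, and is strictly between $-2^j$ and $1$. So $\gamma^{[i]}$ belongs to the finite set
$$\Pi=\{x\in[-1,0]:(2^n-1)x\in\mathbb Z\text{ for some }1\le n\le C_0\}.$$
Choose $\nu\ge1$ so that Proposition 5.1 holds for every element of $\Pi\setminus\{-1\}$. This choice depends only on $s$.

For $i_l+h\le i\le t-\nu$, we have $a^{[i]}\equiv b^{[i]}\equiv\gamma^{[i]}\pmod{2^\nu}$. As long as $\gamma^{[i]}\ne-1$, Proposition 5.1 gives $f_i=f_{i+1}$.

Once $\gamma^{[i]}=-1$, it remains equal to $-1$. For these indices,
$$a^{[i]}+1=2(a^{[i+1]}+1)\equiv0\pmod{2^\nu},$$
and likewise for $b$. Proposition 5.1 at the point $0$ shows that $e^s(a^{[i]}+1,b^{[i]}+1)$ is unchanged from $i$ to $i+1$. This number differs from $f_i$ by at most $R$.

The net change of $f_i$ over the steps $i_l+h\le i\le t-\nu$ is therefore at most $2R$. There are at most $h+\nu$ other steps, so $|f_{i_l}-f_t|\le(h+\nu+2)R$. This proves (1).

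*Proof of (2).* Let $b\le B$ and $e^s_M(a,b)\ne0$. Then $a\le B$. Choose a description as in Proposition 6.2, with constant $C_1$.

If $i_{l+1}$ exceeds $\max(i_l,\log_2B)$ by a large enough constant, the $l$-th congruence is an equality and the later triples can be discarded. We may thus assume that every $i_l$ is at most $\log_2B+O(1)$. This leaves $O((\log B)^s)$ choices for the sequence $(i_l,j_l)$.

Fix such a sequence. There are at most $2C_1+1$ choices for $c_0$. For $l\ge1$, the preceding triple determines $c_l$ modulo $2^{i_l}$, which again leaves at most $2C_1+1$ choices. The last triple determines $b$.

*Proof of (3).* By (1) and (2), it is enough to show that $e^s_M(a,b)=0$ for $b>C_2(a+1)$, with $C_2$ independent of $a$. For $a=0$, use a projective resolution by finitely generated modules. The sequence (2.2) gives
$$e^s_M(a+1,b+1)\le e^s_M(a,b)+e^{s-1}_{\Phi M}(2a+1,b).$$
The claim follows by induction on $s$ and then on $a$. ∎

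Taking $M=\mathbb F_2$ and using composition series, we obtain a constant $C(s)$ such that
$$\dim\mathrm{Ext}^s(M,N)\le C(s)\,\dim M\,\dim N\tag{6.4}$$
for all finite unstable modules $M,N$.

### 6.3. The unstable Adams spectral sequence

Let $E_2^{s,t}(X)$, for $t>s\ge0$, be the second page of the mod 2 Bousfield–Kan spectral sequence [BK72]. Let $F^s\pi_m(X)$ be the associated filtration.

**Corollary 6.4.** *For each $s$ and $g$ there is a constant $C$ with the following property. If $X$ is a simply connected pointed space with $\dim H^*(X;\mathbb F_2)\le g$, then*
$$\dim E_2^{s,t}(X)\le C\quad(t>s),\qquad\big|\pi_m(X)/F^{s+1}\big|\le C\quad(m\ge2).$$
*Moreover, for $B\ge2$, at most $C(\log B)^s$ of the groups $E_2^{s,t}(X)$ with $t\le B$ are nonzero.*

*Proof.* We use Miller's composite functor spectral sequence [Mil84, §2]. Let $G_\bullet\to K=H^*(X;\mathbb F_2)$ be the standard simplicial resolution by free unstable algebras, and let $Q$ denote indecomposables. The groups $E_2^{*,t}(X)$ are the cohomology of $\mathrm{Hom}_{\mathcal U}(QG_\bullet,L(t))$. Since $\Sigma^{-1}QG_\bullet$ is a complex of projective unstable modules, there is a spectral sequence
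$$\mathrm{Ext}^p(\Sigma^{-1}D_q,L(t-1))\Longrightarrow E_2^{p+q,t}(X),\qquad D_q=H_q(QG_\bullet).$$

The $G_n$ are polynomial algebras, so $D_q$ is the André–Quillen homology of $K$ with coefficients in $\mathbb F_2$. Its total dimension is finite and depends only on the ungraded augmented algebra $K$ [Qui70]. There are finitely many such algebras of dimension at most $g$. Hence $\dim D_q$ is bounded in terms of $q$ and $g$.

The assertions about $E_2$ follow from (6.4) and Theorem 6.3(2). Finally, $F^p\pi_m/F^{p+1}\pi_m$ is a subquotient of $E_2^{p,m+p}(X)$. ∎

## 7. The Frobenius twist

**Theorem 7.1.** *For each $s$ there is an integer $r(s)$ such that*
$$\mathrm{Ext}^s(\Phi^rM,\Phi^rN)\to\mathrm{Ext}^s(\Phi^{r+1}M,\Phi^{r+1}N)$$
*is bijective for all $r\ge r(s)$ and all unstable modules $M,N$.*

*Proof.* By Proposition 5.1 with $\gamma=0$, we can choose $r(s)$ so that, for $r\ge r(s)$ and simple $M,N$, the twist is bijective in all cohomological degrees at most $s+1$. Fix such an $r$.

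Call a pair $(M,N)$ *good* if the twist is bijective in degrees at most $s$ and injective in degree $s+1$. By the four lemmas, good pairs are closed under extensions in either variable. They are also closed under direct sums in the first variable, and under products and retracts in the second.

A module concentrated in degree $n$ is a direct sum of copies of $L(n)$, and is a retract of a product of such copies. Hence every pair of modules bounded above is good.

Suppose next that only $N$ is bounded above, say zero in degrees at least $n$. Let $M^{\ge n}$ be the submodule of $M$ formed by the degrees at least $n$. Then $\mathrm{Ext}^*(\Phi^iM^{\ge n},\Phi^iN)=0$ for every $i$, because $\Phi^iM^{\ge n}$ has a projective resolution generated in degrees at least $2^in$. We may replace $M$ by $M/M^{\ge n}$, so $(M,N)$ is good.

In general, $N$ is the limit of the surjective tower $N_n=N/N^{\ge n}$. For $i=r$ and $i=r+1$ there are exact sequences
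$$0\to{\lim_n}^1\,\mathrm{Ext}^{s-1}(\Phi^iM,\Phi^iN_n)\to\mathrm{Ext}^s(\Phi^iM,\Phi^iN)\to\lim_n\mathrm{Ext}^s(\Phi^iM,\Phi^iN_n)\to0,$$
compatible with the twist. The twist is bijective on the outer terms, hence on the middle term. ∎

The integer $r(s)$ cannot be chosen independently of $s$. Let $s=2^r$ with $r\ge1$. The group $\mathrm{Ext}^s(L(2^{r-1}),L(2^r))$ vanishes for degree reasons, whereas $\mathrm{Ext}^s(L(2^r),L(2^{r+1}))$ contains the nonzero class $h_0^s$. Hence $r(2^r)\ge r$.

The proof of Theorem 6.3 reads the digits of $a$ and $b$ in order, and in each cohomological degree only finitely many modules occur in the error terms. It does not control the connecting maps between these terms. This suggests the following statement, which we have not proved.

**Conjecture 7.2.** *For each $s$, the dimension of $\mathrm{Ext}^s_{\mathcal U}(L(a),L(b))$ is computed by a finite automaton reading the binary digits of $a$ and $b$. Moreover, one can take $r(s)=O(s)$.*

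## Appendix A. On the acyclicity of a complex of unstable modules

Let $V=F(1)$, with basis $u^{2^i}$ for $i\ge0$. Recall from [Sch94] that $F(n)$ is the divided power $\Gamma^nV=(V^{\otimes n})^{\mathfrak S_n}$, generated by $u^{\otimes n}$. The shuffle product and the coproduct
$$\mu:V\otimes\Gamma^{n-1}V\to\Gamma^nV,\qquad\Delta:\Gamma^nV\to\Gamma^{n-1}V\otimes V$$
are $\mathcal A$-linear. The unit $\sigma:F(n)\to\Sigma\Omega F(n)=\Sigma F(n-1)$ is the composite of $\Delta$ with the projection $V\to\Sigma\mathbb F_2$, since both maps send generator to generator.

Let $\partial_0$ be multiplication by the degree. For $i\ge1$, let $\partial_i$ be the Milnor primitive of degree $2^i-1$. These operations are natural and act as derivations on tensor products. They satisfy $\partial_iu=u^{2^i}$ and $\partial_iu^{2^k}=0$ for $k>0$. It follows that
$$\mu(u^{2^i}\otimes\Sigma^{-1}\sigma x)=\partial_ix\qquad(x\in F(n)).$$
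As $\sigma$ is onto, this formula shows that $\mu$ defines a map $\mu_P:V\otimes\Omega P\to P$ that is natural for all morphisms between direct sums $P$ of modules $F(n)$.

The image of $\mu_P$ is a submodule containing $\partial_0P=P^{\mathrm{odd}}$. For $i\ge1$, one of $x$ and $\partial_ix$ has odd degree. So the image is exactly $\mathcal AP^{\mathrm{odd}}$, and $\operatorname{coker}\mu_P=\Phi\Psi P$.

**Lemma A.1.** *The maps $(1\otimes\mu_{\Omega^{t-1}P})\circ(\Delta\otimes1)$ form a natural exact sequence*
$$\cdots\to F(t)\otimes\Omega^tP\to F(t-1)\otimes\Omega^{t-1}P\to\cdots\to F(1)\otimes\Omega P\to P\to\Phi\Psi P\to0.$$

*Proof.* We have already identified the cokernel at $t=0$. It remains to prove exactness for $t>0$, and we may take $P=F(n)$.

The graded dual of $(\Gamma^tV\otimes\Gamma^{n-t}V)_t$ is the part of polynomial degree $n$ of $\mathbb F_2[x_i,y_i:i\ge0]$, where $t$ is the degree in the $y_i$. The dual maps are given by the derivation $x_i\mapsto y_i$, $y_i\mapsto0$, whose square is zero.

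This complex is a tensor product of copies of $\mathbb F_2[x,y]$ with differential $x^my^l\mapsto mx^{m-1}y^{l+1}$. Each copy has cohomology $\mathbb F_2[x^2]$, concentrated in $y$-degree zero. Only finitely many variables occur in each internal degree, so the Künneth formula completes the proof. ∎

*Proof of Proposition 2.2.* Resolve $M$ by direct sums $P_q$ of modules $F(n)$. By Lemma A.1, the total complex of $F(t)\otimes\Omega^tP_q$ is quasi-isomorphic to $\Phi\Psi P_\bullet$. Filtering it by $t$ gives the spectral sequence. ∎
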